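# Loss of unitarity and periodic orbit action correlations in the Baker map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The periodic orbit sums of the Baker map are the traces of a Perron–Frobenius type operator depending on the inverse Planck constant $N$. Eigenvalues of this operator outside the unit circle destroy the action correlations predicted by random matrix theory. It is proved here that such eigenvalues exist for every sufficiently large $N$, in both parity subspaces. The logarithms of their moduli add up to a quantity between $0.019\log N$ and $C\log N$, whose angular density is bounded below by an explicit parabola. Consequently, for each large $N$, the semiclassical form factor departs from the random matrix prediction within a fixed multiple of the Heisenberg time.

## I. INTRODUCTION

Trace formulae translate statements about quantum levels into statements about periodic orbits. If the levels of a chaotic system obey random matrix theory (RMT), the actions of its orbits should carry universal pair correlations (Argaman *et al* 1993). The orbit pairs responsible have been identified within formal expansions (Sieber and Richter 2001, Müller *et al* 2004). The argument needs the periodic orbit sums to imitate the traces of a unitary operator up to the Heisenberg time, which is a delicate assumption (Keating 1994).

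For the Baker map this assumption can be tested, since the sums are the traces of an explicit operator (Dittes *et al* 1994). Tanner (1999) found numerically that the action correlations follow RMT up to a critical length, set by the largest eigenvalue, and then grow exponentially. That eigenvalue appeared to exceed one in modulus by about $N^{-1/2}$. Smilansky and Verdene (2003) and Carlo *et al* (2010) continued the study with transfer matrices. The published evidence for eigenvalues outside the unit circle at large $N$ is numerical. Rigorous work on twisted transfer operators bounds the spectral radius by $1+o(1)$ in the present normalisation (Tsujii 2008, Faure 2011). The lower bounds of Naud (2011) hold for infinitely many frequencies and stay inside the unit circle.

In this paper I determine the order of the total violation of unitarity for every large $N$, and deduce that the RMT correlations cannot survive to the Heisenberg scale. The effect comes from interference between the two branches of the map at the corners of the Markov partition. Corners also produce the $\log N$ terms in the *quantum* traces (Saraceno and Voros 1994, Toscano *et al* 1997), but no quantum input is used here. The determinant in the proof is a variant of the characteristic function of Livšic (1946), and its use parallels the sensitivity integral of Bode (1945).

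## II. PERIODIC ORBIT SUMS AND CORRELATION FUNCTIONS

Put $e(x)=e^{2\pi ix}$ and $L=\log 2$. For real $N>0$ define

$$U_0g(q)=2^{-1/2}g(q/2),\qquad Rg(q)=e\big(N(q-\tfrac12)\big)g(1-q),$$

$$U_1g(q)=RU_0Rg(q)=2^{-1/2}e\big(\tfrac N2(q-1)\big)g\big(\tfrac{q+1}2\big),\qquad T=U_0+U_1 .$$

Conjugation by $e(-Nq/2)$ turns $T$ into the operator of Dittes *et al* in Tanner's symmetric form. I restrict $T$ throughout to a subspace $Rg=\eta g$. The choice $\eta=\mp1$ is Tanner's '$\pm$' subspace.

On the Bergman space of the disc $|q-\frac12|<1$ the operator is trace class (Ruelle 1976). Its eigenvalues $\Lambda_j$, ordered by decreasing modulus, give the periodic orbit sums

$$t_n=\sum_j\Lambda_j^n=\frac12\sum_{\epsilon\in\{0,1\}^n}\left[\frac{2^{n/2}}{2^n-1}e(NS_\epsilon)+\eta\,\frac{2^{n/2}}{2^n+1}e(NS'_\epsilon)\right].$$

Here $S_\epsilon$ is the action of the orbit $\epsilon$, and $S'_\epsilon$ is half the action of the orbit formed by $\epsilon$ followed by its complement. Both branches map the disc into a smaller one, so the singular values are at most $e^{CN-cj}$. Weyl's inequality then gives

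$$|\Lambda_j|\le e^{-cj}\qquad(j\ge CN).\tag{1}$$

The positive constants $c,C$ are independent of $N$ and may change from line to line.

The weighted action correlation function is $P(s,n)=\sum_N|t_n(N)|^2e(sN)$. Its conjectured universal form amounts to $|t_n|^2$ following the RMT form factor, which is at most $2n$. Tanner's break time is $\tau_b\sim1/(N\gamma)$, where $\gamma=\log|\Lambda_1|$.

Write each eigenvalue as $\Lambda=-i\eta|\Lambda|e^{-i\phi}$ with $|\phi|\le\pi$, and set

$$\kappa(\phi)=\frac{\phi_0^2-\phi^2}{4(\pi^2+L^2)},\qquad \phi_0^2=\frac{3\pi^2-L^2}{12},\qquad\phi_0=1.558\ldots$$

**Theorem 1.** *For either parity and all large $N$,*

$$\sum_{|\Lambda_j|>1}\log|\Lambda_j|\le C\log N.\tag{2}$$

*For every continuous $\chi\ge0$ on the circle,*

$$\liminf_{N\to\infty}\frac1{\log N}\sum_{|\Lambda_j|>1}\chi(\phi_j)\log|\Lambda_j|\ \ge\ \frac1{2\pi}\int_{-\phi_0}^{\phi_0}\chi\,\kappa\,d\phi.\tag{3}$$

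For $\chi=1$ the right side of (3) is $\phi_0^3/[6\pi(\pi^2+L^2)]=0.0193\ldots$

**Theorem 2.** *There are $c,\tau_0>0$ such that, for either parity and every large $N$, one has $\gamma\ge c\log N/N$ and*

$$\Bigg(\sum_{n\le N/\log N}\frac{|t_n|^2}{n^2}\Bigg)^{1/2}+\sum_{N/\log N<n\le\tau_0N}\frac{|t_n|^2}{n^2}\ \ge\ c\log N.\tag{4}$$

Thus $\tau_b\le C/\log N$. The RMT form factor would make the left side of (4) only $O(\sqrt{\log N})$.

## III. THE BAKER MAP OPERATOR

### A. Basic estimates

Let $\mathcal H$ consist of the entire functions with $Rg=\eta g$, Fourier spectrum in $[0,N]$, and

$$\|g\|^2=\int_{\mathbb R}|g|^2w\,dq<\infty,\qquad w=\big(1+(q-\tfrac12)^2\big)^{-1}.$$

Single branches act on the same space without the parity condition. Define the operator $Q$ by $\langle g,Qg\rangle=\|g\|_Q^2=\int_0^1|g|^2$.

Multiply $g$ by $e(q/20)\sin(\pi q/10)/q$ and apply Cauchy–Schwarz to the Fourier integral. This gives

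$$|g(s)|^2\le C\min(N,1/\mathrm{Im}\,s)\|g\|^2\qquad(|s|\le3,\ \mathrm{Im}\,s\ge0).\tag{5}$$

It follows that $\|U_\epsilon^k\|\le C\min(1,N2^{-k})^{1/2}$.

Fix a small $\delta>0$ and let $|z|\le2^\delta$. A quantity is called *mild* if it is $O(N^{C\delta})$ and *negligible* if it is $O(N^{-c})$, with $c,C$ independent of $\delta$. For small $\delta$, the products of mild and negligible quantities occurring below are negligible. The resolvents $G_\epsilon=(1-zU_\epsilon)^{-1}$ are mild.

The first lemma is the orthogonality argument of Tsujii and Faure.

**Lemma 1.** *If $2^m\le N$, then $\|T^mg\|\le C\|g\|_{L^2[-1,2]}+C2^{-m/2}\|g\|$.*

*Proof.* The $2^m$ words in $T^m$ give functions with spectra in consecutive intervals of length $N2^{-m}\ge1$. The weight $w$ is comparable to $|\varphi(q)|^2+|\varphi(q-\frac12)|^2$, where $\varphi=\sin(\pi q)/q$. After multiplication by $\varphi$ the spectra overlap at most threefold. Hence

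$$\|T^mg\|^2\le C\int|g|^2\sum_{j=0}^{2^m-1}w(2^mq-j)\,dq .$$

The sum is bounded on $[-1,2]$ and is at most $C2^{-m}w$ elsewhere. ∎

Consequently

$$\|T^m\|\le Ce^{Cm/\log N}\qquad(m\ge0).\tag{6}$$

Restriction to $[-1,2]$ is compact, so the essential spectral radius is below $0.8$ for large $N$. The embedding of $\mathcal H$ in the Bergman space is injective and dense, because derivatives of $e(\xi q)$ in $\xi$ generate the polynomials. It intertwines spectral projections. The eigenvalues of modulus above $0.8$, and their multiplicities, are therefore the same on both spaces.

**Lemma 2.** *There are mild analytic operator functions $F_1(z),B_1(z)$ on $\mathcal H$ with $1=F_1Q+B_1(1-zT)$.*

*Proof.* Put $\Psi=\sum_{k\ge1}z^{k+1}(U_0^kU_1+U_1^kU_0)$, so that $1-\Psi=(G_0+G_1-1)(1-zT)$. For $q\in[-1,2]$, every term of $\Psi g(q)$ involves only values of $g$ on $[0,1]$. The terms with $k>3\log_2N$ are negligible.

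Take $m=\lfloor\log_2N\rfloor$ and $Y=z^mT^m\Psi$. Lemma 1 gives $\|Yg\|\le A\|g\|_Q+\frac14\|g\|$ with a mild constant $A$. Also $1-Y=B'(1-zT)$ with $B'$ mild. Let $E$ be the spectral projection of $Q$ on $[(4A)^{-2},\infty)$. Then $\|Y(1-E)\|\le\frac12$, and

$$1-Y(1-E)=(YEQ^{-1})Q+B'(1-zT).$$

Inverting the left side proves the lemma. ∎

### B. The flux identity

Let $\mathcal C$ be the path $\frac12\to\frac12+i\to1+i\to1$. Call its first two sides $\mathcal C_1$ and its last side $\mathcal C_2$. Let $\Gamma:\mathcal H\to L^2(\mathcal C)$ be restriction. By (5), its squared Hilbert–Schmidt norm is $O(\log N)$.

Parity and Cauchy's theorem give

$$\|Tg\|_Q^2-\|g\|_Q^2=2\eta\int_{1/2}^1\overline{g(\tfrac32-s)}\,g(s)\,ds=2\eta\int_{\mathcal C}\overline{g(\tfrac32-\bar s)}\,g(s)\,ds=:\langle\Gamma g,J\Gamma g\rangle.\tag{7}$$

The operator $J$ is self-adjoint, satisfies $J^2=4$, and commutes with functions of $y=\mathrm{Im}\,s$. On the pair of vertical sides it is the matrix $2\eta\begin{pmatrix}0&-i\\ i&0\end{pmatrix}$.

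From now on, operators into or out of $L^2(\mathcal C)$ are measured in Hilbert–Schmidt norm. Operators on $L^2(\mathcal C)$ are measured in trace norm unless stated otherwise.

### C. Incoming waves

The next step expresses $\Gamma g$ through the wave that earlier crossed the line $q=\frac12$. Put $d=\lfloor\frac1{20}\log_2N\rfloor$ and $\xi_0=N2^{-d}$. Let $\Pi$ project on the frequencies $[0,\xi_0]$, and $\Pi_k$ on $[N2^{-k-1},N2^{-k}]$. On $\mathcal H\cap L^2(\mathbb R)$, with the $L^2$ norm, define

$$\tilde h=(1-\Pi)h+z\Pi G_0U_1h=\sum_{k<d}\Pi_kh+\sum_{k\ge d}z^{k+1}U_0^kU_1h,$$

$$F_0h=\begin{cases}\tilde h&\text{on }\mathcal C_1,\\ zU_0\tilde h+\sum_{m\ge2}z^mU_1^{m-1}U_0h&\text{on }\mathcal C_2.\end{cases}$$

If $f=(1-zT)g$, then $g=G_0(f+zU_1g)=G_1(f+zU_0g)$. Hence

$$\Gamma g=F_0g+B_0f,\qquad B_0f=\begin{cases}\Pi G_0f&\text{on }\mathcal C_1,\\ zU_0\Pi G_0f+G_1f&\text{on }\mathcal C_2.\end{cases}\tag{8}$$

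Let $\alpha=\log_2|z|\in[-\delta,\delta]$ and $\omega=(1+Ny)^\alpha$. The terms $F_\nu$ of $F_0$ fall into three types.

| Type | Term | $x_\nu$ | $N_\nu$ | $A_\nu$ |
|---|---|---|---|---|
| I | $k<d$, vertical sides | $\frac12$ | $N2^{-k}$ | $2^{-\alpha k}$ |
| II | $k\ge d$, vertical sides | $\frac12+2^{-k-2}$ | $N$ | $\min(1,N2^{-k})^{1/3}$ |
| III | top side, and terms $m\ge2$ | $\frac12$ | $N$ | $\sum A_\nu\le C$ |

Each term has the form $F_\nu h(s)=\int\hat h(\xi)a_s(\xi)e(\xi x_\nu)d\xi$, where $a_s$ is an exponential on an interval of length at most $N_\nu$. For instance, type II on the left side has $|a_s|=|z|^{k+1}2^{-(k+1)/2}e^{-\pi(N+\xi)y2^{-k}}$. In every case $a_s$ has total variation at most $C\sup|a_s|$, and

$$\int_{\mathcal C}\omega^{-2}\sup|a_s|^2|ds|\le CA_\nu^2/N_\nu .$$

Thus $\|\omega^{-1}F_\nu\|\le CA_\nu$. Integration by parts bounds the kernel in $q$ by $C\sup|a_s|/|q-x_\nu|$. For a set $E$ of frequencies and $r>0$ one obtains

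$$\|\omega^{-1}F_\nu1_{\xi\in E}\|\le CA_\nu(|E|/N_\nu)^{1/2},\qquad\|\omega^{-1}F_\nu1_{|q-x_\nu|>r}\|\le CA_\nu(N_\nu r)^{-1/2}.\tag{9}$$

Put $D=\{\frac12\}\cup\{\frac12\pm2^{-k-2}:k\ge d\}$. The adjoint $F_0^*$ includes the parity projection, and has two properties.

(i) Its kernel at $q$ has norm at most a mild multiple of $\xi_0^{-1/2}/\mathrm{dist}(q,D)$.

(ii) Its part with frequencies within $\xi_0$ of $0$ or $N$ is negligible.

For an operator function $X$, write $X^\sharp(z)=X(1/\bar z)^*$. Set $\mathcal N_0=F_0F_0^\sharp$.

**Lemma 3.** *There are mild analytic $F(z),B(z):\mathcal H\to L^2(\mathcal C)$ with $F^*-F_0^*$ negligible and*

$$\Gamma=FQ+B(1-zT).\tag{10}$$

*Put $\mathcal A=\Gamma(1-zT)^{-1}F^\sharp$. Then:*

*(a) on $|z|=1$, $|\det(1+J\mathcal A)|^2=\det(1+J\mathcal N)$ with $\mathcal N-\mathcal N_0$ negligible;*

*(b) on each fixed circle in $2^{-\delta}\le|z|<1$, $\omega^{-1}(\mathcal A-\mathcal N_0)\omega\to0$ uniformly.*

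*Proof.* Sharp frequency cut-offs are unbounded on $\mathcal H$, so (8) must first be smoothed. Round off the edge of $\Pi$ over a width $\Delta=\xi_0N^{-1/2}$. Continue each $a_s$ smoothly to zero within $\Delta$ of $[0,N]$. Then (8) holds on $\mathcal H$ with $B_0$ mild. The kernels of $F_0$ become $O(N^{-10}(1+|q|)^{-10})$ outside $[0,1]$, and by (9) they change negligibly in $L^2$.

With $\iota$ the inclusion of $\mathcal H\cap L^2$ in $\mathcal H$, it follows that

$$\Gamma=F_0\iota^*Q+B_0(1-zT)+\mathcal E,$$

where $\mathcal E$ is analytic and negligible. Lemma 2 gives (10) with $F=F_0\iota^*+\mathcal EF_1$ and $B=B_0+\mathcal EB_1$.

Next, $B_0F_0^\sharp$ is negligible. The terms of $B_0$ that evaluate $\Pi f$ on $\mathcal C_1$ are covered by (ii). All others evaluate at points at distance at least $\frac18$ from $I_d=\{|q-\frac12|\le2^{-d}\}$. Their kernels are bounded on $I_d$, with geometrically decreasing bounds, and $I_d$ has negligible length. Outside $I_d$, (i) applies.

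For (a), let $f=F^*\psi$ and $g=(1-zT)^{-1}f$. Since $zTg=g-f$, equation (7) reads

$$\langle\Gamma g,J\Gamma g\rangle+2\,\mathrm{Re}\langle f,Qg\rangle=\langle f,Qf\rangle .$$

Inserting (10) gives

$$\mathcal A+\mathcal A^*+\mathcal A^*J\mathcal A=FQF^*+BF^*+FB^*=:\mathcal N.$$

Thus $(1+J\mathcal A^*)(1+J\mathcal A)=1+J\mathcal N$. By (i) and the preceding paragraph, $\mathcal N-\mathcal N_0$ is negligible. In particular, the determinant stays bounded near any pole of the resolvent on the unit circle.

For (b), (6) bounds the resolvent. Up to negligible terms,

$$\mathcal A=\mathcal N_0+\sum_{m\ge1}z^mF_01_{[0,1]}T^mF_0^\sharp .$$

After conjugation by $\omega$, the terms $m>2d$ sum to $O(|z|^{d}\log^2N)$, which tends to zero.

Now let $m\le2d$. By (i), only $q\in I_d$ matters. There a word of length $m$ reads its argument within $2^{-m-d}$ of an odd multiple of $2^{-m-1}$. Such a multiple has distance at least $2^{-m-2}$ from $D$, unless it is $\frac12\pm2^{-m-1}$ with $m>d$. By (i), the non-exceptional words contribute in total a mild multiple of $2^{2d}(\xi_02^{-2d})^{-1/2}$, which is negligible.

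The exceptional words are $U_0^{m-1}U_1$ and $U_1^{m-1}U_0$. They produce only frequencies within $\xi_0$ of $0$ or $N$, so (ii) applies. ∎

## IV. SEMICLASSICAL SPECTRUM AND ACTION CORRELATIONS

### A. The corner determinant

Write $z=i\eta e^{i\phi}$, allowing $\phi$ to be complex. Let $\Omega$ be a thin connected neighbourhood of the arc $-2\le\phi\le2$.

**Lemma 4.** *In the annulus $|\alpha|\le\delta$, the operator $\omega^{-1}J\mathcal N_0\omega$ has bounded operator norm and trace norm $O(\log N)$. In $\Omega$,*

$$1+\omega^{-1}J\mathcal N_0\omega=V(1+K_N),\qquad\det V=N^{2\kappa(\phi)},$$

*where $V^{\pm1}$ are bounded in operator norm and $K_N$ in trace norm, uniformly in $N$.*

*Proof.* Expand $\mathcal N_0=\frac12\sum_{\nu,\nu'}F_\nu(1+\eta R)F_{\nu'}^\sharp$ and conjugate by $\omega$. The main terms are those without $R$ that have $\nu=\nu'$ of type I or II. For the other terms, (9) gives the following bounds.

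- Two terms of type III contribute $CA_\nu A_{\nu'}$.
- For type II with type II or III, the centres are at least $2^{-k-3}$ apart, where $k$ is the smaller type II index. The bound is $CA_\nu A_{\nu'}\min(1,2^k/N)^{1/2}$.
- Type I of index $k$ with type III contributes $C2^{\delta k-k/2}A_{\nu'}$.
- Type I of index $k$ with type II of index $k'$ contributes $C2^{\delta k}A_{\nu'}\min\big(2^{-k/2},(2^{k+k'}/N)^{1/2}\big)$.
- Distinct terms of type I are orthogonal. With $R$ inserted they overlap only if one index is zero, and then give $C2^{\delta k-k/2}$.

For the fourth bound, use the geometric mean with weights $\frac23,\frac13$ when $2^{k'}\le N$. All five bounds have sums that are bounded independently of $N$.

The map $U_0^kU_1$ is an isometry onto the range of $\Pi_k$. On the left side of $\mathcal C$, the main terms therefore add up to the kernel

$$\frac12\int_0^Ne^{-2\pi\xi(y+y')}d\xi .$$

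On the right side one applies $zU_0$. Now replace $\omega^{\pm1}$ by $(Ny)^{\pm\alpha}1_{y>1/N}$ and extend the $\xi$ integral to infinity. This changes the $k$th dyadic frequency block by $O(2^{-|k|/4})$.

The kernel $1/4\pi(y+y')$ acts on $y^{-1/2+i\lambda}$ as multiplication by $1/(4\cosh\pi\lambda)$, and $zU_0$ acts as $\mu=z2^{-i\lambda}$. Up to bounded trace norm, $\omega^{-1}J\mathcal N_0\omega$ is thus the compression $W(a)$, to $1/N<y<1$, of the Mellin multiplier

$$a=\frac{1}{4\cosh\pi\lambda}\,J\binom{1}{\mu}\,(1,\ \mu^{-1}),$$

evaluated at $\lambda-i\alpha$. This proves the first assertion. The symbol has rank one, and

$$\sigma:=\det(1+a)=1+\frac{\cos(\phi-\lambda L)}{\cosh\pi\lambda}.$$

This has positive real part in $\Omega$, so $b=\log(1+a)$ is a Schwartz symbol.

For Schwartz symbols, $W(a)W(a')-W(aa')$ is a sum of two products of Hankel operators. Its trace norm is bounded independently of the interval (Widom 1976, Böttcher and Silbermann 2006). Summing the exponential series shows that $V=e^{W(b)}$ differs from $1+W(a)$ by bounded trace norm. Moreover,

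$$\log\det V=\mathrm{Tr}\,W(b)=\frac{\log N}{2\pi}\int\log\sigma\,d\lambda ,$$

and the shift of $\lambda$ does not change the integral.

For real $\phi$ and $\lambda>0$,

$$\sigma=\frac{|1+e^{i\phi-(\pi+iL)\lambda}|^2}{1+e^{-2\pi\lambda}},$$

and $\lambda<0$ is analogous. Expanding the logarithms gives

$$\int\log\sigma\,d\lambda=\frac{4\pi}{\pi^2+L^2}\sum_{m\ge1}\frac{(-1)^{m+1}\cos m\phi}{m^2}-\frac\pi{12}=4\pi\kappa(\phi),$$

since the series equals $\pi^2/12-\phi^2/4$. Analytic continuation in $\phi$ completes the proof. ∎

### B. The determinant does not degenerate

The factor $\det(1+K_N)$ describes the two ends of the range of scales. It must be kept away from zero at one point at least.

**Lemma 5.** *At $z=i\eta$, one has $F_0^*JF_0\ge-0.95$ for all large $N$.*

*Proof.* First consider an operator on $L^2(I)$, where $I=[\frac12,1]$. The functions $e_\lambda=L^{-1/2}s^{-1/2+i\lambda}$ with $2^{i\lambda}=z$ form an orthonormal basis. They all have $|\lambda|\ge\pi/2L$. Put $\beta=e^{-\pi^2/2L}<0.001$.

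Define $He_\lambda=\tanh(\pi\lambda)e_\lambda$. This is the Hilbert transform on the positive half-line, folded onto $I$:

$$H=\sum_{m\in\mathbb Z}H_m,\qquad H_m\psi(s)=\frac{iz^m}\pi\int_I\frac{2^{m/2}\psi(s')}{s-2^ms'}\,ds',\qquad H_{-m}=H_m^*,$$

with a principal value for $m=0$. The reflection $\varrho\psi(s)=\psi(\frac32-s)$ anticommutes with $H_0$.

Suppose $\varrho\psi=\pm\psi$, and substitute $s=1-x$, $s'=\frac12+x'$. The form of $H_1$ becomes $\pm\eta$ times the form with kernel $\sqrt2/\pi(x+2x')$. That kernel has Mellin symbol $2^{-i\lambda}/\cosh\pi\lambda$, whose real part is at least $-2\beta$. Hence

$$\pm\eta\langle\psi,(H_1+H_{-1})\psi\rangle\ge-4\beta\|\psi\|^2.\tag{11}$$

For $H_*=\sum_{m\ge2}H_m$, expand in powers of $s/s'$ and sum over $m$. With $r_j=2^{-j-1/2}$, the resulting rank-one terms give, in operator norm,

$$\|H_*\|\le\frac1\pi\sum_{j\ge0}\frac{r_j(1-r_j^2)}{(2j+1)\sqrt{1+r_j^2}}<\frac{0.289+0.098+0.071}{\pi}<0.146=:\rho.\tag{12}$$

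The three numbers bound the terms $j=0$, $j=1$ and $j\ge2$.

Now suppose that $h$ is a normalised eigenvector with eigenvalue below $-0.95$. By Lemma 4, $h=F_0^*\psi$ with $\|\psi\|\le C$, so (i) and (ii) apply to $h$. Terms that evaluate $h$ away from $D$ are negligible, as in Lemma 3. Therefore $F_0h=\Gamma g+v+o(1)$, where

$$g=h+zU_0h+\sum_{k\ge d}z^{k+1}U_0^kU_1h,\qquad v=1_{\mathcal C_2}\sum_{m\ge2}z^mU_1^{m-1}U_0h .$$

Since $\langle v,Jv\rangle=0$, Cauchy's theorem gives

$$\langle F_0h,JF_0h\rangle=2\eta\langle g,\varrho g\rangle_I+2\,\mathrm{Re}\langle v,J\Gamma g\rangle+o(1).\tag{13}$$

*The first term.* By (i), $g=g_1+g_2+o(1)$ in $L^2(I)$, with

$$g_1=z\sum_{k\in\mathbb Z}z^kU_0^kU_1h,\qquad g_2=\sum_{k\in\mathbb Z}z^kU_0^kh .$$

For $f$ with positive spectrum, the Gamma integral gives

$$\Big|\Big\langle e_\lambda,\sum_kz^kU_0^kf\Big\rangle_I\Big|=(1+e^{-2\pi\lambda})^{-1/2}\,\Big|L^{-1/2}\int\hat f(\xi)\,\xi^{-1/2+i\lambda}d\xi\Big|.\tag{14}$$

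The spectrum of $U_1h$ lies in one dyadic interval. Parseval's identity therefore yields $\|g_1\|\le1$ and $\|(1-H)g_1\|\le2\beta$.

The function $g_2$ has norm at most $1+o(1)$ and negligible $L^1$ norm. Thus $H_*g_2$, $H_*^*g_2$ and each coefficient of $g_2$ are negligible. By (14), so is the sum of the coefficients with $\lambda<-\log N$. It follows that $(1-H)g_2=o(1)$.

Let $g_\pm$ be the even and odd parts of $g$ under $\varrho$. As $\|g\|\le2+o(1)$,

$$2\eta\langle g,\varrho g\rangle\ge2\eta\big(\langle g_+,Hg_+\rangle-\langle g_-,Hg_-\rangle\big)-8\beta-o(1).$$

Here $H_0$ drops out. By (11), $H_{\pm1}$ contribute at least $-32\beta-o(1)$. The remainder $H_*+H_*^*$ sees only $g_1$ and contributes at least $-4\rho-o(1)$.

*The second term.* The function $v$ is concentrated at $y=O(1/N)$, where $g$ may be replaced by $h$. Put $a(\xi)=\hat h(\xi)e(\xi/2)$. The second term of (13) is then bounded by $o(1)$ plus

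$$4\left|\sum_{m\ge2}\bar z^m\iint\frac{2^{-m/2}\,\overline{a(\xi')}\,a(\xi)\,d\xi\,d\xi'}{2\pi\big(\xi+N(1-2^{1-m})+2^{-m}\xi'\big)}\right|.$$

Substituting $\xi=N(2s'-1)$ and $\xi'=2N(1-s)$ turns the sum, in modulus, into half a matrix element of $H_*$ between unit vectors, with $\bar z$ in place of $z$. By (12), the term is at most $2\rho+o(1)$.

Altogether, (13) is at least $-40\beta-6\rho-o(1)>-0.92-o(1)$, a contradiction. ∎

### C. Proof of Theorem 1

*Upper bound.* Let $\mathcal V$ be the span of the generalised eigenvectors with $|\Lambda|>1$. On it put

$$\|g\|_*^2=\sum_{j\ge1}\|\Gamma T^{-j}g\|^2 .$$

Telescoping (7) gives $\|g\|_Q^2\le2\|g\|_*^2$, so this is a norm. It satisfies

$$\|Tg\|_*^2=\|g\|_*^2+\|\Gamma g\|^2 .$$

Hence $T^{-1}$ is a contraction, and $\log|\det T|_{\mathcal V}|^2$ is at most the squared Hilbert–Schmidt norm of $\Gamma$ on $(\mathcal V,\|\cdot\|_*)$.

Write $F=\sum_jz^jF^{(j)}$ and compare powers of $z$ in (10). On $\mathcal V$ the terms containing $B$ telescope, leaving

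$$\Gamma g=\sum_jF^{(j)}QT^{-j}g .$$

At a fixed $s\in\mathcal C$, the $L^2$ norms of the kernels making up $F_0$ sum to at most $C\min(N,1/y)^{1/2}$. By Cauchy's estimates, the Taylor coefficients of $\mathcal EF_1$ have negligible total norm. The squared Hilbert–Schmidt norm is therefore at most $C\int_0^1\min(N,1/y)\,dy=O(\log N)$. This proves (2).

*Lower bound.* Define the measures

$$\mu_N=\frac1{\log N}\sum_{|\Lambda_j|>1}\log|\Lambda_j|\,\delta_{\phi_j},$$

which are bounded by (2). By Lemma 4, the analytic functions $E_N=N^{-2\kappa}\det(1+J\mathcal N_0)=\det(1+K_N)$ are bounded on $\Omega$. From any sequence of values of $N$ tending to infinity, choose a subsequence along which $\mu_N\to\mu$ weakly and $E_N\to E$ locally uniformly.

By Lemma 5, $(1+K_N)^{-1}$ is bounded in operator norm at $z=i\eta$. Since

$$|\det(1+K)|\ge\exp\big(-\|(1+K)^{-1}\|_{\rm op}\|K\|_1\big),$$

the limit $E$ is not identically zero.

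Consider $\mathcal F=\det(1+J\mathcal A)$ in the annulus $2^{-\delta}<|z|<1$. Its poles lie among the points $1/\Lambda_j$, with orders at most the algebraic multiplicities. Lemmas 3 and 4 give three estimates.

- On both boundary circles, $\log|\mathcal F|\le C\log N$.
- On the arc $|\phi|\le2$ of the unit circle, $\log|\mathcal F|\le\kappa\log N+C$.
- At a fixed interior point $z_0\in\Omega$ with $E(z_0)\ne0$, $\log|\mathcal F(z_0)|=2\,\mathrm{Re}\,\kappa\,\log N+O(1)$.

The factor two between the last two estimates forces the existence of poles. Apply the Poisson–Jensen inequality at $z_0$, and bound the Green function of the annulus by that of the disc. By (6), the poles approach the unit circle uniformly. Dividing by $\log N$ and passing to the limit gives

$$\int\frac{1-|z_0|^2}{|i\eta e^{i\phi}-z_0|^2}\,d\mu(\phi)\ \ge\ 2\,\mathrm{Re}\,\kappa(z_0)-\int k\,d\mathfrak m_{z_0}.$$

Here $\mathfrak m_{z_0}$ is harmonic measure for the annulus, and $k$ equals $\kappa$ on the arc and $C$ on the rest of the boundary. By continuity the inequality also holds at the zeros of $E$.

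As $z_0$ tends radially to the unit circle, the right side tends to $\kappa(\phi)$, uniformly for $|\phi|\le\phi_0$. The Poisson integrals on the left, multiplied by $d\phi/2\pi$, converge weakly to $\mu$. Thus $\mu\ge\kappa\,d\phi/2\pi$ on this arc, which proves (3). ∎

### D. Proof of Theorem 2

By (1), at most $CN$ eigenvalues lie outside the unit circle. Hence (3) gives $\gamma\ge c\log N/N$.

For (4), take $M=\lceil CN\rceil$ and $K=2M$. Let $p(z)=\prod_{j\le M}(1-\Lambda_jz)$. By (1), the power sums $t_n'$ of these $M$ eigenvalues satisfy $|t_n'-t_n|\le1$. Put

$$u(\theta)=-\sum_{n\le K}\frac{t_n'}{n}e^{in\theta}.$$

The Fourier coefficients of $e^u$ and $p$ agree up to order $K$, and those of $p$ vanish above $K/2$.

Choose a probability density supported in $[-\frac14,\frac14]$ whose Fourier transform satisfies $|\psi(x)|\le Ce^{-|x|^{3/4}}$ (Hörmander 1983, §1.3). For every integer $h\ge1$,

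$$p(e^{i\theta})=\int_{\mathbb R}\frac{\sin(3x/4)}{\pi x}\,\psi(x/h)^h\,e^{u(\theta+x/K)}\,dx,\tag{15}$$

because the multiplier equals one up to frequency $K/2$ and vanishes from $K$ on.

For a trigonometric polynomial $v$, let $h_v(\theta)$ be the least $h\ge0$ such that

$$|v(\theta+x/K)|\le h+\tfrac12h^{1/4}|x|^{3/4}\quad\text{for all real }x.$$

Equation (15) gives $\log|p(e^{i\theta})|\le C(1+h_u(\theta))$. By Jensen's formula and (3), $\int h_u\,d\theta\ge c\log N$.

Suppose $v$ has degree at most $K'$. Divide the circle into $K'$ equal cells, and let $v_j$ be the maximum of $|v|$ on the $j$th cell. Bernstein's inequality in $L^2$ gives $\sum v_j^2\le CK'\|v\|_2^2$. If $x_j$ is $K$ times the distance from $\theta$ to that cell, then

$$h_v(\theta)\le\sum_j\min\big(v_j,\,16v_j^4/x_j^3\big).$$

Integration yields

$$\int h_v\,d\theta\le C\sum_j\Big(\frac{v_j}{K'}+\frac{v_j^2}{K}\Big)\le C\Big(\|v\|_2+\frac{K'}K\|v\|_2^2\Big).$$

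Split $u=u_1+u_2$ at frequency $N/\log N$. Since $h_u\le h_{2u_1}+h_{2u_2}$,

$$c\log N\le1+\|u_1\|_2+\frac{\|u_1\|_2^2}{\log N}+\|u_2\|_2^2 .$$

If $\|u_1\|_2\ge\log N$, then (4) is immediate. Otherwise the third term on the right is bounded by the second, and (4) follows with any $\tau_0$ such that $K\le\tau_0N$. ∎

## V. CONCLUSIONS AND OUTLOOK

The periodic orbit sums of the Baker map violate unitarity at every sufficiently small value of Planck's constant, and the total excess of the logarithmic moduli is of exact order $\log N$. The corners amplify waves on an arc of half-width $\phi_0$, centred at $\Lambda=i$ in the '$+$' subspace and at $\Lambda=-i$ in the '$-$' subspace. By (2), at most $O(\sqrt N\log N)$ eigenvalues can lie as far outside the unit circle as $N^{-1/2}$. That scale, inferred numerically from the largest eigenvalue, therefore does not describe the typical outward displacement.

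Inequality (4) holds separately for each large $N$. Discarding an exceptional set of values of $N$ thus cannot restore the RMT form factor on the Heisenberg scale. This is compatible with the agreement observed for short orbits, since the constants are small and the growth is logarithmic. It says nothing against RMT statistics for the unitary quantum map.

Several questions remain open. The largest eigenvalue is located here only in the range $c\log N/N\le\gamma\le C/\log N$, so the $N^{-1/2}$ law for it is neither proved nor excluded. The constant in (3) is a lower bound. The arguments also do not explain the numerical difference between the two parity subspaces.
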